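# Probing without Adapting: Type Coverage and the Adaptivity Gap of ProbeMax

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ProbeMax problem, one inspects at most $k$ of $n$ independent random values and keeps the largest value seen. The adaptivity gap is the largest factor by which choosing the probes one at a time can beat choosing them all in advance. It is at most $e/(e-1)\approx1.582$, by a theorem that covers all monotone submodular objectives and is tight for that class. We show that this bound is not tight for ProbeMax.

Our analysis eliminates the valuations by LP duality, as Jiang, Ma and Zhang did for prophet inequalities. This leaves a Type Coverage problem whose benchmark is an adaptive policy. We solve it by a fixed-point argument that turns unequal items into a real number of equal ones.

For every $k$, the gap is at most $1/\Gamma\approx1.3415$, where $\Gamma\approx0.7454$ is the Hill–Kertz constant of the IID prophet inequality. There are instances with gap above $1.285$. When the probed set must be independent in an arbitrary matroid, the gap is less than $1.45$.

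## 1. Introduction

ProbeMax is a basic model of search under a budget. A decision maker faces $n$ items and may probe $k$ of them. Each item $i$ independently has one of $m$ *types*, and has type $j$ with known probability $p_{ij}$. Type $j$ is worth $r_j$, where $r_1\ge\cdots\ge r_m\ge0$. A probe reveals the type of an item, and the reward is the best valuation among the probed items.

An *adaptive* policy chooses each probe after seeing the earlier outcomes. A *non-adaptive* policy names its $k$ items at the start, so the probes can run in parallel. We write $\mathsf{AD}(I)$ and $\mathsf{NA}(I)$ for the best expected rewards of the two classes on an instance $I$.

Asadpour and Nazerzadeh (2016) proved that $\mathsf{NA}(I)\ge(1-1/e)\,\mathsf{AD}(I)$. Their theorem holds for every monotone submodular reward and every matroid constraint. Their matching example uses a coverage function, so it says nothing about the maximum. Epstein and Ma (2024) obtained the same ratio for ProbeMax by rounding a linear program. To our knowledge, no better ratio was known for general budgets.

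This paper shows that $1-1/e$ can be beaten, and determines the true ratio up to a small interval.

### 1.1 Main Technique

We follow the two-stage method of Jiang, Ma and Zhang (2022). The adversary first fixes the type distributions, and in our case also an adaptive policy $\pi$. It then chooses the valuations. The second stage is a linear program, and the valuations do not appear in its dual.

**Type Coverage problem.** Let $Q_j$ be the probability that $\pi$ finds an item of type $j$ or better. The dual asks for a random set of $k$ items that contains such an item with probability at least $\theta Q_j$, for all $j$ at once. Jiang, Ma and Zhang use benchmarks whose $Q_j$ have closed forms. They remark that a benchmark defined by a dynamic program may be hard to handle, because its $Q_j$ are implicit. We never compute $Q_j$. We put prices on the types and bound the whole vector $Q$ by a submartingale.

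**Equalizing the items.** Our bound is strong when all items have the same price, and weak when one item is much more expensive than the rest. We therefore treat an expensive item with distribution function $F$ as $s$ pieces with distribution function $F^{1/s}$. The exponent $s\ge1$ is real, and is chosen so that each piece has the marginal price. Jensen's inequality shows that this does not understate the adaptive policy. The AM–GM inequality shows that it does not overstate the non-adaptive one. What remains is a single integral inequality, whose limiting case defines the Hill–Kertz constant.

**Comparison: the ex-ante relaxation.** The usual LP bound uses the budget only in expectation, and cannot give more than $1-1/e$. With $k$ items that are each worth $1$ with probability $1/k$, the LP has value $1$, while no policy earns more than $1-(1-1/k)^k$. Our bound uses the fact that the budget holds on every sample path.

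### 1.2 New Results

Let $\Gamma\approx0.7454$ be the solution of
$$\int_0^1\frac{\Gamma\,dp}{1-\Gamma+\Gamma p(1-\ln p)}=1. \tag{1}$$

1. For every $k$ and every instance, $\mathsf{NA}\ge\Gamma\cdot\mathsf{AD}$ (Theorem 2). More strongly, for every adaptive policy, one random set matches a $\Gamma$ fraction of all its tail probabilities simultaneously.
2. No guarantee valid for all $k$ reaches $0.778$ (Theorem 3). Hence the adaptivity gap of ProbeMax lies in $[1.285,\,1.342]$. We do not determine its exact value.
3. Under any matroid constraint on the probes, $\mathsf{NA}\ge0.69\cdot\mathsf{AD}$ (Theorem 4).

The two positive results extend to Pandora's box with a limit on inspections (Corollary 1).

### 1.3 Further Related Work

**Stochastic probing.** Early work on probing for extreme values includes Goel, Guha and Munagala (2010). Fu, Li and Xu (2018) gave an approximation scheme for adaptive ProbeMax. Segev and Singla (2021) gave efficient schemes for both versions. Each scheme competes with the optimum of its own policy class, so it does not bound the gap between the classes. For submodular rewards under arbitrary prefix-closed constraints, the gap is $2$ (Bradac, Singla and Zuzic 2019).

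**Prophet inequalities.** The constant $\Gamma$ is the tight ratio for IID values (Hill and Kertz 1982, Kertz 1986, Correa et al. 2021). Peng and Tang (2026) obtain a ratio above $0.745$ for non-identical values inspected in a chosen order. Those results measure the cost of deciding immediately when every item may be inspected. Ours measures the cost of fixing which items to inspect. The policy of Epstein and Ma also decides immediately, and we do not improve their guarantee for that narrower class.

**Borrowed tools.** Comparing tail probabilities is standard in prophet inequalities (Correa, Saona and Ziliotto 2021). Splitting a variable into IID pieces is the "sharding" of Harb (2025); here the number of pieces is real, depends on the item, and comes from a fixed point. For integer $K$, Lemma 6 is closely related to the IID analyses of Correa et al. (2021) and Peng and Tang (2026). We need all real $K$ and give a direct proof. The constant $0.778$ also appears in Ma and Sivan's (2020) bound for second-price auctions with personalized reserves. Their example, like ours, mixes an ordinary value with a rare large one.

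## 2. Problem Classes Considered and General Framework

We work with finitely many types. Appendix A treats general distributions.

**Definition 1 (Instance).** An instance consists of the probabilities $p_{ij}$, the valuations $r_j$, and a loopless matroid on $[n]$ whose independent sets are called *feasible*. Under a *cardinality constraint*, the feasible sets are those of size at most $k$, where $1\le k\le n$.

**Definition 2 (Policies).** An adaptive policy probes distinct items in sequence, and may use the observed types and private randomness. Its probed set must always be feasible. A non-adaptive policy probes a fixed base of the matroid.

### 2.1 Main Idea of General Framework

Put $\Delta_j=r_j-r_{j+1}$ with $r_{m+1}=0$, and $G_{ij}=\sum_{j'\le j}p_{ij'}$. For a policy $\pi$ and a base $S$, define
$$Q_j=\Pr[\pi\text{ probes an item of type}\le j],\qquad C_j(S)=1-\prod_{i\in S}(1-G_{ij}).$$
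Their expected rewards are $\sum_j\Delta_jQ_j$ and $\sum_j\Delta_jC_j(S)$.

**Definition 3 (Inner Problem and its Dual).** Fix $\mathbf G=(G_{ij})$ and a policy $\pi$ that probes at least one item. The adversary's inner problem is
$$\min\Big\{\alpha:\ \sum_j\Delta_jC_j(S)\le\alpha\ \ \forall S,\quad \sum_j\Delta_jQ_j=1,\quad \Delta\ge0\Big\}.$$
Its dual, over probability distributions $x$ on bases, is the Type Coverage problem
$$\mathrm{Cover}(\mathbf G,\pi)=\max\Big\{\theta:\ \sum_Sx_SC_j(S)\ge\theta Q_j\ \ \forall j\in[m]\Big\}. \tag{2}$$

**Theorem 1 (Reformulation of Tight Guarantees).** For every fixed matroid,
$$\inf_I\frac{\mathsf{NA}(I)}{\mathsf{AD}(I)}=\inf_{\mathbf G,\pi}\mathrm{Cover}(\mathbf G,\pi).$$
To prove a lower bound on the right side, it suffices to consider distributions with all $p_{ij}>0$.

The proofs for this section are in Appendix B. The constraint $j=m$ in (2) holds for every $\theta\le1$, since $C_m(S)=1$. When proving guarantees we therefore assume $m\ge2$, consider only $j<m$, and take $0<G_{ij}<1$.

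### 2.2 General Framework for an Adaptive Benchmark

**Definition 4 (Prices and Scores).** Given prices $w_1,\dots,w_{m-1}\ge0$, an item $i$ of type $t$ has *score* $Z_i=\sum_{j=t}^{m-1}w_j$. Let $Y$ be the largest score probed by $\pi$. Put $F_i(x)=\Pr[Z_i\le x]$ and $P(x)=\Pr[Y>x]$.

On an interval of length $w_j$ we have $P=Q_j$ and $1-F_i=G_{ij}$. So for any function $f$ with $f(0)=0$,
$$\int_0^\infty f(P)=\sum_jw_jf(Q_j),\qquad\int_0^\infty f(1-F_i)=\s_j w_jf(G_{ij}), \tag{3}$$
where $\s_j$ also denotes the sum over $j<m$. In particular, $\mathbb E[Z_i]=c_i:=\sum_jw_jG_{ij}$. We call $c_i$ the *cost* of item $i$.

The next lemma is the only fact we use about adaptive policies.

**Lemma 1.** Fix $a>0$, and suppose that $0<\beta_i\le\frac1a\int_0^aF_i$ for every item $i$. Then
$$\int_0^aP\le a\Big(1-\min_{S\text{ feasible}}\prod_{i\in S}\beta_i\Big).$$

We combine these bounds over all $a$ by a standard majorization argument.

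**Lemma 2.** Let $\bar P:[0,\infty)\to[0,1]$ be integrable, with $\int_0^aP\le\int_0^a\bar P$ for all $a$. Let $\Phi$ be convex, nondecreasing and differentiable on $[0,1]$, with $\Phi(0)=0$. Then $\int_0^\infty\Phi(P)\le\int_0^\infty\Phi(\bar P)$.

## 3. General Framework applied to a Cardinality Constraint

### 3.1 A Guarantee of $\Gamma\approx0.745$ for Every Budget

**Theorem 2.** Under a cardinality constraint, $\mathrm{Cover}(\mathbf G,\pi)\ge\Gamma$ for all $\mathbf G$ and $\pi$. Consequently, $\mathsf{NA}(I)\ge\Gamma\cdot\mathsf{AD}(I)$ for every instance $I$.

The derivation has three steps. The lemmas are proved in Appendix C. Let
$$\mathcal W=\Big\{w\in\mathbb R_{\ge0}^{m-1}:\sum_jw_j=1\Big\},\qquad\mathcal H=\Big\{y\in[0,1]^n:\sum_iy_i=k\Big\}.$$

**Definition 5 (Exponents).** For $w\in\mathcal W$ and $s\ge1$, let
$$c_i(s)=\sum_jw_j\big(1-(1-G_{ij})^{1/s}\big),$$
so that $c_i(1)=c_i$. Let $\mu>0$ be the $k$-th largest cost. Define
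$$s_i=\min\{s\ge1:c_i(s)\le\mu\},\qquad K=k+\sum_i(s_i-1).$$
For $y\in\mathcal H$, the *supply* of type $j$ is
$$L_j(w,y)=\sum_iy_is_i\big(1-(1-G_{ij})^{1/s_i}\big).$$
Its *requirement* is $\Omega_K(Q_j)$, where $\Omega_K(Q)=K\big(1-(1-\Gamma Q)^{1/K}\big)$.

The function $c_i(s)$ is jointly continuous in $(w,s)$ and strictly decreases to $0$ in $s$. Hence $s_i$ and $K$ are finite and continuous in $w$.

Call $y\in\mathcal H$ *greedy for $w$* if it maximizes $\sum_iy_ic_i$ over $\mathcal H$. Then $y_i=1$ when $c_i>\mu$, and $y_i=0$ when $c_i<\mu$. It follows that $s_i>1$ only if $y_i=1$, and that $c_i(s_i)=\mu$ whenever $y_i>0$. So for greedy $y$,
$$\sum_iy_is_i=K,\qquad\sum_jw_jL_j(w,y)=K\mu. \tag{4}$$

#### First step.

We turn supply into coverage. The fractional coordinates of $y$ are rounded by conditional Poisson sampling, which performs at least as well as sampling with replacement.

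**Lemma 3.** Let $y\in[0,1]^V$ have integer sum $\ell\ge1$. There is a random $\ell$-subset $S$ of $V$ such that
$$\mathbb E\prod_{i\in S}z_i\le\Big(\frac1\ell\sum_{i\in V}y_iz_i\Big)^{\ell}\qquad\forall z\in\mathbb R_{\ge0}^V.$$

**Lemma 4.** If $y$ is greedy for $w$, there is a random $k$-set $S$ with
$$\mathbb E[C_j(S)]\ge1-\big(1-L_j(w,y)/K\big)^K\qquad\forall j<m.$$
In particular, $L_j(w,y)\ge\Omega_K(Q_j)$ implies $\mathbb E[C_j(S)]\ge\Gamma Q_j$.

#### Second step.

We bound the total price of the requirements. Define $J(1)=\Gamma$, and for real $K>1$,
$$J(K)=\Gamma\int_0^1\Big(1-\Gamma+\Gamma p\big[1+(K-1)(1-p^{1/(K-1)})\big]\Big)^{1/K-1}dp.$$

**Lemma 5.** For every $w\in\mathcal W$, it holds that $\sum_jw_j\Omega_K(Q_j)\le K\mu\,J(K)$.

**Lemma 6.** For every real $K\ge1$, it holds that $J(K)\le1$.

#### Third step.

We find prices at which every requirement is met. The excess
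$$e_j(w,y)=L_j(w,y)-\Omega_{K(w)}(Q_j)$$
is continuous on $\mathcal W\times\mathcal H$. Consider the correspondence
$$(w,y)\ \mapsto\ \operatorname*{argmin}_{w'\in\mathcal W}\sum_jw'_je_j(w,y)\ \times\ \operatorname*{argmax}_{y'\in\mathcal H}\sum_iy'_ic_i(w).$$
It has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(w,y)$.

At this point $y$ is greedy for $w$. By (4) and Lemmas 5 and 6,
$$\min_je_j(w,y)=\sum_jw_je_j(w,y)\ge K\mu\,(1-J(K))\ge0.$$
Lemma 4 now gives a feasible solution of (2) with $\theta=\Gamma$. Together with Theorem 1, this proves Theorem 2. ∎

### 3.2 A Limit on Non-adaptive Policies

**Theorem 3.** The supremum of $\mathsf{AD}(I)/\mathsf{NA}(I)$ over instances with a cardinality constraint is at least
$$\frac{2(2-e^{-2})}{4-\ln3}>1.285.$$

The instance has two nonzero values, an ordinary one and a rare large one. An adaptive policy looks for the ordinary value and stops looking once it has it. It then spends its remaining probes on the rare value. A non-adaptive policy must divide its budget in advance. Theorem 3 is proved in Appendix C.

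## 4. General Framework applied to Matroid Constraints

### 4.1 A Guarantee of $0.69$ for Every Matroid

Under a general matroid, an expensive item may be chosen only fractionally, and the proof of Lemma 4 no longer applies. We instead let the prices be the marginal values of a fractional base. One parallel class is treated separately if it carries more than half of the total cost.

**Theorem 4.** For every matroid, $\mathrm{Cover}(\mathbf G,\pi)\ge0.69$ for all $\mathbf G$ and $\pi$. Consequently, $\mathsf{NA}(I)\ge0.69\cdot\mathsf{AD}(I)$ for every instance $I$.

For $y$ in the base polytope $\mathcal B$, and with $A$ ranging over the parallel classes, define
$$g_{Aj}=\sum_{i\in A}y_iG_{ij},\qquad N_j(y)=\prod_A(1-g_{Aj})>0.$$

**Lemma 7.** For all $y\in\mathcal B$ and $\Delta\ge0$, some base $S$ satisfies
$$\sum_{j<m}\Delta_jC_j(S)\ge\sum_{j<m}\Delta_j(1-N_j(y)).$$

**Lemma 8.** Let $\theta=0.69$ and $b=0.8$. For all $g\in[0,1)$, $h\ge0$ and $Q\in[0,1]$,
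$$g+bh+1-\frac{(1-\theta Q)e^h}{1-g}\le\theta Q+(1-\theta)Q^2.$$

Both lemmas and Theorem 4 are proved in Appendix D.

### 4.2 Pandora's Box with Limited Inspections

In Pandora's box, probing item $i$ incurs a known nonnegative fee. The utility is the best value seen minus the fees paid. Suppose that, in addition, the probed set must be feasible.

**Corollary 1.** One can fix a feasible shortlist in advance, run Weitzman's index rule on it, and obtain a $\Gamma$ fraction of the optimal expected utility under a cardinality constraint. Under any matroid constraint, one obtains a $0.69$ fraction.

## 5. Concluding Remarks

We have shown that the adaptivity gap of ProbeMax is at most $1.342$, so the general bound of $e/(e-1)$ is not tight for the maximum. The proof solves a Type Coverage problem against a benchmark that has no closed form.

Three questions remain. The first is the exact gap within $[1.285,1.342]$. Lemma 1 treats each level $a$ separately, and we expect that no single policy makes all of these bounds tight. The second is whether $\Gamma$ is attainable under every matroid. The third is whether a guarantee near $\Gamma$ survives when the policy must also accept or reject each value immediately.

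## Appendix A. Extending to General Distributions

Let $X_1,\dots,X_n$ be independent and nonnegative, with finite means. Round each $X_i$ down to a finite-valued function $X_i'$ of $X_i$, so that $\sum_i\mathbb E[X_i-X_i']\le\varepsilon$.

An adaptive policy for $X$ can be run on $X'$ by sampling $X_i$ conditionally on each observed $X_i'$. This loses at most $\varepsilon$. Every fixed set earns at least as much on $X$ as on $X'$. Letting $\varepsilon\to0$ extends the guarantees of Theorems 2 and 4.

## Appendix B. Missing Proofs for Section 2

**Proof of Theorem 1.** The ratio $\mathsf{NA}(I)/\mathsf{AD}(I)$ is the minimum over $\pi$ of
$$\frac{\max_S\sum_j\Delta_jC_j(S)}{\sum_j\Delta_jQ_j}.$$
Exchange the infima over $\pi$ and $\Delta$, and normalize the denominator to $1$. This gives the inner problem of Definition 3, whose value equals (2) by LP duality.

For the last claim, replace $p_{ij}$ by $(1-\varepsilon)p_{ij}+\varepsilon/m$. Keep $\pi$, extended in any feasible way to histories that previously had probability zero. The quantities $Q_j$ and $C_j(S)$ are polynomials in $\varepsilon$, and the distributions on bases form a compact set. So a subsequential limit of solutions with value $\theta$ is feasible at $\varepsilon=0$. ∎

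**Proof of Lemma 1.** Let $U_i=(1-Z_i/a)^+\in[0,1]$. Then $\mathbb E[U_i]=\frac1a\int_0^aF_i\ge\beta_i$.

Each probed item is chosen before its type is seen. So the running product of $U_i/\beta_i$ over the probed items is a submartingale that starts at $1$. Let $M$ be its final value, and let $T$ be the probed set. Then $\mathbb E[M]\ge1$, and
$$(1-Y/a)^+=\min_{i\in T}U_i\ge\prod_{i\in T}U_i\ge M\min_{S\text{ feasible}}\prod_{i\in S}\beta_i.$$
Take expectations, and use $\int_0^aP=\mathbb E[\min\{Y,a\}]=a\big(1-\mathbb E(1-Y/a)^+\big)$. ∎

**Proof of Lemma 2.** By convexity, $\Phi(P)-\Phi(\bar P)\le\Phi'(P)(P-\bar P)$ pointwise. The function $x\mapsto\Phi'(P(x))$ is a nonnegative, nonincreasing step function. It is therefore a nonnegative combination of finitely many indicators of intervals $[0,a)$, with $a\le\infty$. The integral of $P-\bar P$ over each such interval is at most $0$. ∎

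## Appendix C. Missing Proofs for Section 3

**Proof of Lemma 3.** By compactness, it suffices to treat $y\in(0,1)^V$. Such a $y$ is the marginal vector of some distribution that gives every $\ell$-subset positive probability. The distribution of maximum entropy with marginals $y$ therefore also has full support. By the Lagrange conditions, it has the form $\Pr[S]\propto\prod_{i\in S}\lambda_i$ for some positive $\lambda_i$.

Let $E_\ell$ be the $\ell$-th elementary symmetric polynomial. Then
$$g(z):=\mathbb E\prod_{i\in S}z_i=\frac{E_\ell\big((\lambda_iz_i)_{i\in V}\big)}{E_\ell(\lambda)}.$$
Marcus and Lopes (1957) proved that $E_\ell^{1/\ell}$ is concave on the nonnegative orthant. Hence $g^{1/\ell}$ is concave there too.

We have $g(\mathbf 1)=1$ and $\nabla g(\mathbf 1)=y$. The tangent inequality at $\mathbf 1$ gives
$$g(z)^{1/\ell}\le1+\frac1\ell\sum_iy_i(z_i-1)=\frac1\ell\sum_iy_iz_i. \qquad ∎$$

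**Proof of Lemma 4.** Let $B=\{i:y_i=1\}$, $V=\{i:0<y_i<1\}$ and $\ell=k-|B|$. Let $S$ consist of $B$ and the random $\ell$-subset of $V$ from Lemma 3. If $\ell=0$, then $V$ is empty and the corresponding factor below is omitted.

Fix $j$, and put $z_i=(1-G_{ij})^{1/s_i}$. Every $i\in V$ has $s_i=1$. Therefore
$$1-\mathbb E[C_j(S)]\le\prod_{i\in B}z_i^{s_i}\cdot\Big(\frac1\ell\sum_{i\in V}y_iz_i\Big)^\ell\le\Big(\frac1K\sum_iy_is_iz_i\Big)^K=\Big(1-\frac{L_j}K\Big)^K.$$
The second inequality is weighted AM–GM, since the exponents sum to $K$ by (4). The last claim follows from the definition of $\Omega_K$. ∎

**Proof of Lemma 5.** By (3), $\int_0^\infty(1-F_i^{1/s_i})=c_i(s_i)\le\mu$. For $a>\mu$, Jensen's inequality and $s_i\ge1$ give
$$\frac1a\int_0^aF_i\ge\Big(\frac1a\int_0^aF_i^{1/s_i}\Big)^{s_i}\ge\Big(1-\frac\mu a\Big)^{s_i}.$$
Every set of at most $k$ items has $\sum_{i\in S}s_i\le K$. So Lemma 1 yields
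$$\int_0^aP\le a\big(1-(1-\mu/a)^K\big)\qquad\forall a>\mu.$$
For $a\le\mu$ we use $\int_0^aP\le a$.

These bounds equal $\int_0^a\bar P$, where $\bar P=1$ on $[0,\mu]$ and
$$\bar P(a)=1-(1-q)^K-Kq(1-q)^{K-1},\qquad q=\mu/a,\quad a>\mu.$$
The function $\Omega_K$ is convex and increasing, with $\Omega_K(0)=0$ and $\Omega_K'(Q)=\Gamma(1-\Gamma Q)^{1/K-1}$. By (3) and Lemma 2,
$$\sum_jw_j\Omega_K(Q_j)\le\int_0^\infty\Omega_K(\bar P).$$

If $K=1$, the right side is $\mu\Gamma$, as required.

If $K>1$, then $\bar P$ is continuous, $\bar P(a)=O(a^{-2})$, and $d\bar P/dq=K(K-1)q(1-q)^{K-2}$. Integration by parts gives
$$\int_0^\infty\Omega_K(\bar P)\,da=\int_0^1\frac\mu q\,\Omega_K'(\bar P)\,\frac{d\bar P}{dq}\,dq=K\mu\int_0^1\Omega_K'(\bar P)\,(K-1)(1-q)^{K-2}\,dq.$$
Substitute $p=(1-q)^{K-1}$. Then $1-\bar P=p\big[1+(K-1)(1-p^{1/(K-1)})\big]$, and the last integral becomes $J(K)$. ∎

**Proof of Lemma 6.** The case $K=1$ is immediate. For $K>1$, let $\lambda=1/K$ and $s=1/(K-1)$, so that $(1-\lambda)s=\lambda$. Write $t=-\ln p$, and define for $u\ge0$
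$$D_u(p)=1-\Gamma+\Gamma p+\Gamma p\int_0^te^{-uv}\,dv.$$
Then $J(K)=\Gamma\int_0^1D_s^{\lambda-1}dp$. Equation (1) says that $\Gamma\int_0^1D_0^{-1}dp=1$.

As a nonnegative mixture of exponentials in $u$, $D_u$ is log-convex in $u$. Its tangent inequality at $u=0$ reads
$$D_s\ge D_0e^{-s\varphi},\qquad\varphi=\frac{\Gamma pt^2}{2D_0}=\frac{t^2}{2\big(1+t+(1/\Gamma-1)e^t\big)}.$$
Since $\Gamma<3/4$ and $e^t\ge3(t-1)$, the denominator on the right is at least $4t$. Hence $\varphi\le t/4$, that is, $e^\varphi\le p^{-1/4}$.

Using $x^\lambda\le1-\lambda+\lambda x$, we obtain
$$D_s^{\lambda-1}\le\frac{(D_0e^\varphi)^\lambda}{D_0}\le\frac{1-\lambda}{D_0}+\lambda p^{-1/4}.$$
Integrating gives $J(K)\le1-\lambda+\frac43\lambda\Gamma\le1$. ∎

**Proof of Theorem 3.** Let $k\ge3$ and $n=2k$. There are $k$ *ordinary* items, each worth $1$ with probability $2/k$. There are $k$ *rare* items, each worth $1/\varepsilon$ with probability $2\varepsilon/(3k)$, where $0<\varepsilon<1$. All other outcomes are worth $0$.

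Consider the policy that probes ordinary items until its first success, and then probes rare items. It has an ordinary success with probability $\rho=1-(1-2/k)^k\ge1-e^{-2}$. By Wald's identity, it makes $k\rho/2$ ordinary probes in expectation.

It therefore finds a rare value with probability $\frac{2\varepsilon}3(1-\rho/2)+O(\varepsilon^2)$. Its reward is at least $\rho$ plus $1/\varepsilon-1$ times this probability. As $\varepsilon\to0$, this lower bound tends to
$$\rho+\tfrac23(1-\rho/2)=\tfrac23(1+\rho)\ge\tfrac23(2-e^{-2}).$$

A fixed set with $xk$ ordinary items and $(1-x)k$ rare items earns at most $1-(1-2/k)^{xk}+\frac23(1-x)$. As $k\to\infty$, this converges uniformly on $[0,1]$ to $1-e^{-2x}+\frac23(1-x)$. The limit is maximized at $e^{-2x}=1/3$, where it equals $(4-\ln3)/3$. Dividing the two bounds proves the theorem. ∎

## Appendix D. Missing Proofs for Section 4

**Proof of Lemma 7.** Put $y_A=\sum_{i\in A}y_i$. The vector $(y_A)$ lies in the base polytope of the matroid obtained by merging each parallel class into one element.

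Represent each class $A$ by an independent random member, equal to $i$ with probability $y_i/y_A$. If $y_A=0$, use any member. For a set $T$ of classes, let $f(T)$ be the expectation of $\sum_{j<m}\Delta_jC_j$ on their representatives.

The function $f$ is monotone and submodular. Its multilinear extension at $(y_A)$ equals $\sum_{j<m}\Delta_j(1-N_j(y))$. Pipage rounding (Calinescu et al. 2011) converts any point of a base polytope into a base whose value under a submodular function is at least the multilinear extension at that point. Apply it to $f$, and take the best realization of the representatives. ∎

**Proof of Lemma 8.** Put $R=1-\theta Q$. By AM–GM, $(1-g)+Re^h/(1-g)\ge2\sqrt R\,e^{h/2}$. So the left side is at most
$$2+bh-2\sqrt R\,e^{h/2}.$$

If $R\ge b^2$, this is largest at $h=0$. Its value there is
$$2-2\sqrt R=\theta Q+\frac{\theta^2Q^2}{(1+\sqrt R)^2}\le\theta Q+0.15\,Q^2,$$
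which suffices.

If $R\le b^2$, the maximum over $h$ is $2-2b+2b\ln b-b\ln R$. Subtract $\theta Q+(1-\theta)Q^2$. The difference is convex in $Q$ on this range, because its second derivative is
$$\frac{b\theta^2}{R^2}-2(1-\theta)\ge\frac{\theta^2}{b^3}-0.62>0.$$
So it suffices to check the endpoints. The endpoint $R=b^2$ was covered above. At $Q=1$, we have $0.4+1.6\ln0.8-0.8\ln0.31<0.99$. ∎

**Proof of Theorem 4.** Let $\theta=0.69$. By duality and Lemma 7, it suffices to find, for each nonzero $(\Delta_j)_{j<m}\ge0$, a point $y\in\mathcal B$ with
$$\sum_{j<m}\Delta_j\big(\theta Q_j-1+N_j(y)\big)\le0. \tag{5}$$

*Prices.* For $y\in\mathcal B$, set $w_j=\Delta_jN_j(y)$. By Kakutani's theorem, some $y$ maximizes $\sum_iy_i'c_i$ over $y'\in\mathcal B$ at its own prices. Fix this $y$, and scale $\Delta$ so that $\sum_iy_ic_i=1$. Every feasible set then has total cost at most $1$. Writing $N_j=N_j(y)$, inequality (5) becomes
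$$\sum_jw_j\Big(1-\frac{1-\theta Q_j}{N_j}\Big)\le0. \tag{6}$$

*The adaptive policy.* Let $\lambda=\max_ic_i$ and $\nu=\max\{\lambda,1/2\}$. For $a>\nu$ we have $\frac1a\int_0^aF_i\ge1-c_i/a>0$. We claim that every feasible $S$ satisfies
$$\prod_{i\in S}\Big(1-\frac{c_i}a\Big)\ge\Big(1-\frac\nu a\Big)\Big(1-\frac{1-\nu}a\Big).$$

If $\lambda\le1/2$, concavity of the logarithm gives $1-c_i/a\ge(1-\frac1{2a})^{2c_i}$, and the claim follows.

If $\lambda>1/2$, we use the greedy property of matroids. The $t$-th largest cost in $S$ is at most the $t$-th largest cost in any base of maximum cost. So the largest cost in $S$ is at most $\lambda$, and the others sum to at most $1-\lambda$. The claim follows again.

By Lemma 1, $\int_0^aP\le\int_0^a\bar P$ for all $a$, where
$$\bar P(a)=1\ \text{ for }a\le\nu,\qquad\bar P(a)=\frac{\nu(1-\nu)}{a^2}\ \text{ for }a>\nu.$$

*Case 1: $\lambda\le1/2$.* Let $h_j=\sum_iy_iG_{ij}$. Then $\sum_jw_jh_j=1$ and $N_j\le e^{-h_j}$. Put $\Phi(Q)=-\ln(1-\theta Q)$. The inequality $1-e^x\le-x$ gives
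$$1-\frac{1-\theta Q_j}{N_j}\le1-e^{h_j-\Phi(Q_j)}\le\Phi(Q_j)-h_j.$$
By (3) and Lemma 2, the left side of (6) is at most $\int_0^\infty\Phi(\bar P)-1$. Integrating by parts with $q=1/(2a)$,
$$\int_0^\infty\Phi(\bar P)=\int_0^1\frac{\theta\,dq}{1-\theta q^2}=\sqrt\theta\,\operatorname{artanh}\sqrt\theta<0.99.$$
This proves (6).

*Case 2: $\lambda>1/2$.* Any two items of cost $\lambda$ are parallel, since their total cost exceeds $1$. Let $A$ be their class. Every base of maximum cost contains an item of cost $\lambda$, and no other item of $A$. The point $y$ is a mixture of such bases. So with $h_j=\sum_{i\notin A}y_iG_{ij}$,
$$\sum_jw_jg_{Aj}=\lambda,\qquad\sum_jw_jh_j=1-\lambda,\qquad N_j\le(1-g_{Aj})e^{-h_j}.$$

Put $\Phi(Q)=\theta Q+(1-\theta)Q^2$. By Lemma 8, (3) and Lemma 2, the left side of (6) is at most
$$\int_0^\infty\Phi(\bar P)-\lambda-0.8(1-\lambda).$$
We have $\int\bar P=1$ and $\int\bar P^2=\lambda+\frac{(1-\lambda)^2}{3\lambda}\le\lambda+\frac{1-\lambda}3$. Hence
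$$\int_0^\infty\Phi(\bar P)\le\lambda+(1-\lambda)\Big(\theta+\frac{1-\theta}3\Big)\le\lambda+0.8(1-\lambda).$$
This proves (6) and completes the proof. ∎

**Proof of Corollary 1.** Let $\sigma_i$ be Weitzman's index, at which $\mathbb E(X_i-\sigma_i)^+$ equals the fee of item $i$. Put $\hat X_i=(\min\{X_i,\sigma_i\})^+$.

We use two facts from Kleinberg, Waggoner and Weyl (2016). First, the expected utility of any policy is at most the expected maximum of $\hat X_i$ over the items it probes. Second, the index rule on a fixed set $S$ has expected utility $\mathbb E[\max_{i\in S}\hat X_i]$.

A policy that observes $X_i$ can be simulated by a randomized policy that observes only $\hat X_i$. So the optimal utility is at most $\mathsf{AD}$ for the values $\hat X$, and the best shortlist earns $\mathsf{NA}$ for the same values. Apply Theorems 2 and 4. ∎
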